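\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rmk}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SN}{SN}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\iso}{iso}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}

\title[Eigenvalues of $p$-adic matrix products]{Eigenvalues of $p$-adic random matrix products: exact laws and universality}
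\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the law of the Newton polygon, that is, of the valuations of the eigenvalues, of every $\GL_n(\Z_p)$-invariant random matrix over $\Q_p$. It is the greatest convex minorant of a random lattice path whose law is given by a Hall-Littlewood polynomial. For products of Haar matrices the steps of this path are independent. This yields a law of large numbers, Gaussian fluctuations, and a new local limit as the size and the number of factors grow together. We then prove universality. If the factors have independent entries which are nondegenerate modulo $p$, the eigenvalues of the product in the open unit disc can be coupled with those of the Haar product so that all valuations agree and the eigenvalues have small relative error, for up to $\exp(cn/\log n)$ factors of size $n$. The exact formula extends to Frobenius twists and to all split reductive groups.
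\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Asymptotic results.}

A square complex matrix has two spectra, its singular values and its eigenvalues, and both have been studied in detail for products of random matrices. For a product of $k$ Ginibre matrices of size $n$, the two spectra grow at the same exponential rates as $k\to\infty$ \cite{ABK}, and new local eigenvalue statistics appear when $k$ and $n$ grow together \cite{LW}.

A matrix $A\in\GL_n(\Q_p)$ also has two spectra. Its \emph{singular numbers} $\SN(A)=(\lambda_1\ge\dots\ge\lambda_n)$ are the exponents in its Smith normal form. Its eigenvalues lie in $\overline{\Q}_p$, and we write
\[
\nu(A)=(\nu_1\ge\dots\ge\nu_n)\in\Q^n
\]
for their valuations, normalized by $\val p=1$. These are the slopes of the Newton polygon of the characteristic polynomial.

The singular numbers of products are well understood. Van Peski \cite{VP} identified them with Hall-Littlewood processes and proved a law of large numbers and a central limit theorem, and he later found their local limits \cite{VPloc,VPsea}. Universality results are due to Nguyen-Van Peski \cite{NVP1,NVP2} and Lvov \cite{Lvov}.

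Work on eigenvalues has so far concerned one matrix. Ellenberg-Jain-Venkatesh \cite{EJV} proposed the eigenvalues of a Haar matrix in an open unit disc as a model for zeros of $p$-adic $L$-functions. Shen-Van Peski \cite{SVP} computed their correlation functions, and Shen \cite{Shen} proved universality results for them. See \cite{KSVP} for the comparison with $L$-functions. We know of no earlier limit theorem for the eigenvalues of a product in which both $k$ and $n$ grow.

Such a product has about $\log_p k$ eigenvalues of positive valuation, and these valuations range from order $1$ to order $k$. Our first theorem shows that they are universal at all of these scales at once.

A \emph{Haar matrix} will mean a matrix in $M_n(\Z_p)$ with independent entries distributed by the additive Haar measure. A random element of $\Z_p$ is \emph{$\eps$-balanced} if it lies in each residue class modulo $p$ with probability at most $1-\eps$.

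\begin{defi}
Let $d\ge1$ be an integer and $R\in\{1,2,\dots\}\cup\{\infty\}$. Two matrices in $M_n(\Z_p)$ are \emph{$(d,R)$-close} if they have equally many unit eigenvalues, and their eigenvalues with valuation in $(0,R]$ admit a bijection $z\mapsto z'$ with
\[
\val(z'/z-1)\ge \frac{d}{2\ell(z)}.
\]
Here $\ell(z)$ is the number of eigenvalues of the first matrix with the same valuation as $z$. In particular $\val z'=\val z$. For $R=\infty$ we also require both matrices to be nonsingular.
\end{defi}

\begin{thm}[Universality]\label{thm:univ}
For each prime $p$ and $\eps\in(0,1/2]$ there are $C,c>0$ with the following property. Let $A_1,\dots,A_k\in M_n(\Z_p)$ be independent, each with independent $\eps$-balanced entries, not necessarily identically distributed. Let $G_1,\dots,G_k$ be independent Haar matrices. For all $d$ and $R$, the products $G_k\cdots G_1$ and $A_k\cdots A_1$ can be coupled so that they are $(d,R)$-close outside an event of probability at most
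\[
C\left(k\,e^{-cn/d}+\min(n,R)\,p^{-d/4}\right).
\]
\end{thm}

Take $R=\infty$ and $d=\lceil 8\log_p n\rceil$. We find that for some $c'>0$,
\begin{equation}\label{eq:tv}
d_{TV}\big(\nu(A_k\cdots A_1),\nu(G_k\cdots G_1)\big)=O(1/n)\qquad\text{uniformly in }k\le \exp(c'n/\log n).
\end{equation}
This concerns the entire Newton polygon, with no truncation. Corollary \ref{cor:prod} below gives the Haar side explicitly.

\begin{rmk}
The range in \eqref{eq:tv} is optimal up to the factor $\log n$ in the exponent. If the entries are uniform on $\{0,1\}$, each factor has a zero row with probability at least $2^{-n}$, so for $k\gg2^n$ the product is singular with high probability. We have not removed the logarithm. The theorem also says nothing about where the unit eigenvalues lie on the unit circle.
\end{rmk}

Our second theorem identifies the local limit. For $\tau>0$, let $(\Pi_i)_{i\in\Z}$ be independent Poisson variables with $\E\Pi_i=\tau p^{-i}$, and put
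\begin{equation}\label{eq:limit}
\nu^\tau_i:=\inf_{a\le i}\ \sup_{b\ge i}\ \frac{\Pi_a+\dots+\Pi_b}{b-a+1},\qquad i\in\Z.
\end{equation}

\begin{thm}[Local limit]\label{thm:local}
Let $n\to\infty$, let $k=k(n)\to\infty$, and let $r=r(n)$ be integers with $kp^{-r}\to\tau\in(0,\infty)$. Assume one of the following.
\begin{enumerate}
\item The $A_j$ are independent Haar matrices and $n-r\to\infty$.
\item The $A_j$ are as in Theorem \ref{thm:univ}, with $\eps$ fixed, and $\log k=o(n)$.
\end{enumerate}
Then $(\nu_{r+i}(A_k\cdots A_1))_{i\in\Z}$ converges to $(\nu^\tau_i)_{i\in\Z}$ in finite-dimensional distribution.
\end{thm}

For example, $\Pr(\nu_i^\tau=0)=\exp(-\tau p^{1-i}/(p-1))$, so the number of non-unit eigenvalues has discrete Gumbel fluctuations around $\log_pk$. The limit differs from the limit of the singular numbers found in \cite{VPloc,VPsea}. It takes non-integer values, which come from eigenvalues in ramified extensions of $\Q_p$.

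When $n$ is fixed and $k\to\infty$, the two spectra have the same asymptotics. We state this for the ensembles of \cite[Thm.~1.1]{VP}. For $N>n$, an \emph{$N$-corner} is the top left $n\times n$ block of a Haar-distributed element of $\GL_N(\Z_p)$. An $\infty$-corner is a Haar matrix.

\begin{thm}[Fixed size]\label{thm:fixed}
Fix $n$, and let $A_j$ be independent $N_j$-corners, with $n<N_j\le\infty$. Let $m_i(k)$ and $s_i(k)^2$ be the mean and variance of the variable $v_i(k)$ in Corollary \ref{cor:prod}, and write $\nu(k)=\nu(A_k\cdots A_1)$. Almost surely $\nu_i(k)/m_i(k)\to1$ for each $i$, and all eigenvalues of $A_k\cdots A_1$ lie in $\Q_p$ for all large $k$. The variables $(\nu_i(k)-m_i(k))/s_i(k)$, $1\le i\le n$, converge jointly in law to independent standard Gaussians.
\end{thm}

That the eigenvalues eventually lie in $\Q_p$ parallels a theorem of Forrester \cite{For} on real Gaussian products.

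\subsection{Nonasymptotic results and Hall-Littlewood polynomials.}

All three theorems rest on an exact formula. Put $K=\GL_n(\Z_p)$ and $t=1/p$. A random element of $\GL_n(\Q_p)$ is \emph{bi-invariant} if its law is unchanged by left and right multiplication by $K$.

Any $A\in\GL_n(\Q_p)$ can be written as $ub$, with $u\in K$ and $b$ upper triangular. This is the Iwasawa decomposition, the $p$-adic form of the QR decomposition. The integers
\[
v_i(A):=\val b_{n-i+1,\,n-i+1},\qquad 1\le i\le n,
\]
depend only on $A$. They need not be ordered. For $v\in\mathbb R^n$, define the weakly decreasing vector $\iso(v)$ by
\begin{equation}\label{eq:iso}
\iso(v)_i:=\min_{a\le i}\ \max_{b\ge i}\ \frac{v_a+\dots+v_b}{b-a+1}.
\end{equation}
This is the isotonic regression of $v$. Its entries, read from last to first, are the slopes of the greatest convex minorant of the path with successive increments $v_n,\dots,v_1$ \cite[Ch.~1]{BBBB}.

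\begin{thm}[Exact law]\label{thm:exact}
If $A\in\GL_n(\Q_p)$ is bi-invariant, then $\nu(A)$ has the same law as $\iso(v(A))$.
\end{thm}

The law of $v(A)$ is classical. If $\SN(A)=\lambda$, Macdonald's formula for the spherical function \cite[Ch.~V.3]{Mac} says that
\begin{equation}\label{eq:HL}
\E\prod_{i=1}^n z_i^{v_i(A)}=\frac{P_\lambda(z_1,tz_2,\dots,t^{n-1}z_n;t)}{P_\lambda(1,t,\dots,t^{n-1};t)},
\end{equation}
where $P_\lambda$ is the Hall-Littlewood polynomial. Thus Theorem \ref{thm:exact} computes the law of the eigenvalue valuations from the singular numbers, as a finite sum of nonnegative terms. For products it takes a particularly simple form.

\begin{cor}\label{cor:prod}
Let $A_j$ be independent $N_j$-corners. Let $v_i(k)=X_{i,1}+\dots+X_{i,k}$, where the $X_{i,j}\in\Z_{\ge0}$ are independent and
\begin{equation}\label{eq:X}
\Pr(X_{i,j}\ge\ell)=t^{i\ell}\,\frac{1-t^{N_j-n}}{1-t^{N_j-n+i}},\qquad \ell\ge1,
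\end{equation}
with $t^\infty=0$. Then for each $k$, $\nu(A_k\cdots A_1)$ has the same law as $\iso(v_1(k),\dots,v_n(k))$.
\end{cor}

The walks $v_i(k)$ are the non-interacting particles which \cite{VP} uses to approximate the singular numbers. By Corollary \ref{cor:prod}, they describe the eigenvalue valuations exactly.

\subsection{Methods and connections to earlier work.}

Theorem \ref{thm:exact} is a $p$-adic counterpart of two results over $\mathbb C$. Kostlan \cite{Kos} showed that the eigenvalue moduli of a Ginibre matrix are distributed as independent variables, which have the law of the diagonal of its QR decomposition. Kieburg-K\"osters \cite{KK} computed the eigenvalue density of a bi-unitarily invariant matrix from its singular value density. The new feature over $\Q_p$ is that entries of $v$ which are out of order are replaced by their average.

The proof compares eigenvalues with the Iwasawa decomposition through invariant flags, as Dedieu-Shub \cite{DS} did over $\mathbb C$. The change of variables we use is the parabolic descent underlying the work of Casselman \cite{Cas} and Clozel \cite{Clo} on characters. Kret \cite{Kret} used such truncated traces to count points in Newton strata of Shimura varieties by sums over lattice paths. We have not found the convex minorant formula in the literature.

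Universality for cokernels is usually proved by the moment method of Wood \cite{Wood}. We instead bound the probabilities of certain explicit events from below. The Fourier estimate, with its separate treatment of sparse vectors, follows the approach of Maples \cite{Map} and Wood. The main difficulty is that the valuations reach order $k$, while a matrix with $\{0,1\}$ entries carries only $n^2$ random bits. We show that once the first $k-1$ factors are fixed, the non-unit eigenvalues are determined up to small relative error by $d$ digits of the last factor on a submodule of small rank.

\subsection{Plan of paper.}

Section \ref{sec:prelim} collects facts about the Iwasawa decomposition. Section \ref{sec:exact} proves Theorem \ref{thm:exact}, and Section \ref{sec:haar} derives the limit theorems for Haar factors. Section \ref{sec:univ} proves universality. Appendix \ref{app} extends the exact formula to Frobenius twists and reductive groups.

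\section{Preliminaries}\label{sec:prelim}

We write $|z|=p^{-\val z}$. To $A\in\GL_n(\Q_p)$ we attach three functions on $[0,n]$, each linear between consecutive integers, which run from $(0,0)$ to $(n,\val\det A)$.
\begin{itemize}
\item The \emph{Hodge polygon} $h_A(j)$ is the sum of the $j$ smallest singular numbers. It equals the least valuation of a $j\times j$ minor of $A$.
\item The \emph{Newton polygon} $\cN_A(j)$ is the sum of the $j$ smallest entries of $\nu(A)$.
\item The \emph{Iwasawa path} is $I_A(j)=v_n(A)+\dots+v_{n-j+1}(A)$. It equals the least valuation of a $j\times j$ minor in the first $j$ columns of $A$.
\end{itemize}
Theorem \ref{thm:exact} says that $\cN_A$ has the law of the greatest convex minorant of $I_A$. We call $A$ \emph{isoclinic of slope $\mu$} if all its eigenvalues have valuation $\mu$.

\begin{lemma}\label{lem:concat}
Let $\Gamma$ be a convex polygon with $\Gamma(0)=0$, vertices at integers $0=j_0<\dots<j_s=n$, and slopes $\mu_1<\dots<\mu_s$. Let $I$ be a path with $I(0)=0$. Then $\Gamma$ is the greatest convex minorant of $I$ if and only if, for each $i$, the greatest convex minorant of $I|_{[j_{i-1},j_i]}$ is linear of slope $\mu_i$.
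\end{lemma}
\begin{proof}
Both conditions say that $I\ge\Gamma$, with equality at $j_0,\dots,j_s$.
\end{proof}

\begin{lemma}\label{lem:add}
If $A_1,\dots,A_k$ are independent and bi-invariant, then $v(A_k\cdots A_1)$ has the law of $v(A_1)+\dots+v(A_k)$.
\end{lemma}
\begin{proof}
Put $u_0=1$, and write $A_ju_{j-1}=u_jb_j$ successively, with $u_j\in K$ and $b_j$ upper triangular. By right invariance, the matrices $A_ju_{j-1}$ are independent and have the laws of the $A_j$. Since $A_k\cdots A_1=u_kb_k\cdots b_1$, the claim follows.
\end{proof}

\begin{lemma}\label{lem:corner}
If $A$ is an $N$-corner, then $v_1(A),\dots,v_n(A)$ are independent, with the laws \eqref{eq:X} for $N_j=N$.
\end{lemma}
\begin{proof}
Let $j=n-i+1$, and let $L\subset\Z_p^n$ be the saturation of the span of the first $j-1$ columns of $A$. Then $v_i(A)$ is the valuation of the image of column $j$ in $\Z_p^n/L\cong\Z_p^i$. If $N=\infty$, this image is Haar distributed given the earlier columns, which proves the claim.

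If $N<\infty$, condition on the first $j-1$ columns of the $N\times N$ matrix, and let $L'\subset\Z_p^N$ be their span. Column $j$ is a uniform primitive vector of $\Z_p^N/L'\cong\Z_p^{N-n+i}$, and this module surjects onto $\Z_p^n/L$. The first $i$ coordinates of such a vector are all divisible by $p^\ell$ with probability \eqref{eq:X}.
\end{proof}

\begin{lemma}\label{lem:tail}
There is an absolute constant $C_0$ such that $\E|\det G|^{-1/2}\le C_0$ for a Haar matrix $G$ of any size. For bi-invariant $A$ and $0\le j\le n$,
\[
\E\,p^{(I_A(j)-h_A(j))/2}\le4C_0.
\]
\end{lemma}
\begin{proof}
By Lemma \ref{lem:corner}, $\E|\det G|^{-1/2}=\prod_{i\le n}(1-t^i)/(1-t^{i-1/2})$, which is bounded.

For the second claim, write $A=U\diag(p^{\lambda_n},\dots,p^{\lambda_1})V$ with $U,V$ Haar distributed in $K$. Then $I_A(j)-h_A(j)$ is at most the valuation of the top left $j\times j$ minor of $V$. The matrix $V$ is a Haar matrix conditioned on an event of probability $\prod_{i\le n}(1-t^i)\ge1/4$, so the first claim applies.
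\end{proof}

\section{The Newton polygon of an invariant matrix}\label{sec:exact}

Fix a polygon $\Gamma$ as in Lemma \ref{lem:concat}. Let $\sP\subset\GL_n(\Q_p)$ be the group of block upper triangular matrices with block sizes $n_i=j_i-j_{i-1}$. Let $\sP_\Gamma$ be the set of $b\in\sP$ whose $i^{th}$ diagonal block is isoclinic of slope $\mu_i$ for each $i$. It is open in $\sP$, because the Newton polygon is locally constant.

Let $\bar N^1$ be the group of block lower unitriangular matrices congruent to $1$ modulo $p$. Choose representatives $\gamma\in K$ for the flags of type $(n_1,\dots,n_s)$ in $\F_p^n$, and put $\Sigma=\bigsqcup_\gamma\gamma\bar N^1$. Then $\Sigma$ is a set of representatives for $K/(K\cap\sP)=\GL_n(\Q_p)/\sP$. Hence each $g\in\GL_n(\Q_p)$ is uniquely $ub$ with $u\in\Sigma$ and $b\in\sP$.

\begin{prop}\label{prop:descent}
The map $ub\mapsto ubu^{-1}$ is a bijection from $\Sigma\sP_\Gamma$ onto $\{g:\cN_g=\Gamma\}$. It preserves Haar measure and every double coset $KgK$.
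\end{prop}
\begin{proof}
Suppose $\cN_g=\Gamma$. The sum of the generalized eigenspaces of $g$ with valuation at most $\mu_i$ is Galois stable, hence defined over $\Q_p$. These subspaces form the unique $g$-invariant flag whose $i^{th}$ quotient is isoclinic of slope $\mu_i$. So $g=ubu^{-1}$ for a unique $(u,b)\in\Sigma\times\sP_\Gamma$. Conversely, every such product has Newton polygon $\Gamma$. Double cosets are preserved because $u\in K$.

It remains to compare the Jacobians of $\Psi(u,b)=ub$ and $\Phi(u,b)=ubu^{-1}$. Let $\mathfrak g$ and $\mathfrak p$ be the Lie algebras of $\GL_n(\Q_p)$ and $\sP$. Vary $u$ to $u(1+X)$, with $X$ strictly block lower triangular, and $b$ to $b(1+Y)$, with $Y\in\mathfrak p$. Then
\[
\Psi^{-1}d\Psi=b^{-1}Xb+Y,\qquad \Phi^{-1}d\Phi=u\,(b^{-1}Xb-X+Y)\,u^{-1}.
\]
With respect to left Haar measures, the absolute Jacobians are therefore $|\det\Ad b^{-1}|$ and $|\det(\Ad b^{-1}-1)|$, with both determinants taken on $\mathfrak g/\mathfrak p$.

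The eigenvalues of $\Ad b^{-1}$ on $\mathfrak g/\mathfrak p$ are the ratios $z/z'$, where $z$ and $z'$ are eigenvalues of the $i^{th}$ and $j^{th}$ diagonal blocks of $b$ and $i<j$. Since $\mu_i<\mu_j$, we have $|z/z'|>1$, and so $|z/z'-1|=|z/z'|$. Thus the two Jacobians are equal and nonzero. The $p$-adic change of variables formula \cite[\S7.4]{Igu} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
We induct on $n$, the case $n=1$ being trivial. A bi-invariant law is a mixture of normalized Haar measures on double cosets, so we may assume that $A$ is uniform on one double coset.

First let $\Gamma$ have $s\ge2$ linear pieces. Write $A=ub$ with $u\in\Sigma$ and $b\in\sP$, and let $B_1,\dots,B_s$ be the diagonal blocks of $b$. By Proposition \ref{prop:descent},
\begin{equation}\label{eq:blocks}
\Pr(\cN_A=\Gamma)=\Pr(B_i\text{ is isoclinic of slope }\mu_i\text{ for all }i).
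\end{equation}

The law of $b$ is invariant under $K\cap\sP$ on both sides. Right invariance is inherited from $A$. For left invariance, note that $A$ has the law of $UA$ with $U$ an independent Haar element of $K$, and that the $(K\cap\sP)$-component of $U$ is Haar distributed.

It follows that, given their singular numbers, the blocks $B_i$ are independent and bi-invariant. By induction, the right side of \eqref{eq:blocks} is the probability that, for every $i$, the greatest convex minorant of $I_{B_i}$ is linear of slope $\mu_i$. The path $I_A=I_b$ is the concatenation of $I_{B_1},\dots,I_{B_s}$. By Lemma \ref{lem:concat}, this is the probability that the greatest convex minorant of $I_A$ is $\Gamma$.

So the two laws agree on every polygon which is not linear. Both are supported on polygons from $(0,0)$ to the deterministic point $(n,\val\det A)$. Only one such polygon is linear, so the laws agree on it as well.
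\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:prod}]
Corners are bi-invariant, and hence so are their products. Combine Theorem \ref{thm:exact} with Lemmas \ref{lem:add} and \ref{lem:corner}.
\end{proof}

\section{Limit theorems for Haar factors}\label{sec:haar}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
By \eqref{eq:X}, the $X_{i,j}$ have uniform exponential tails and variances bounded away from $0$. Moreover
\[
\E X_{i,j}=\frac{t^i(1-t^{N_j-n})}{(1-t^i)(1-t^{N_j-n+i})}\ge t^i(1-t),\qquad \E X_{i+1,j}\le t\,\E X_{i,j}.
\]
Hence $m_i(k)$ and $m_i(k)-m_{i+1}(k)$ are at least a positive constant times $k$.

For each $\eta>0$, Chernoff's bound shows that $\Pr(|v_i(k)-m_i(k)|>\eta k)$ is exponentially small in $k$. Outside an event of exponentially small probability we thus have $v_1(k)>\dots>v_n(k)$, and then $\iso(v(k))=v(k)$. By Corollary \ref{cor:prod} and the Borel-Cantelli lemma, almost surely $\nu_i(k)/m_i(k)\to1$ and the $\nu_i(k)$ are eventually distinct. An eigenvalue whose valuation is shared by no other is fixed by the Galois group, so it lies in $\Q_p$. The last claim is Lyapunov's central limit theorem for the independent sums $v_i(k)$.
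\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local} in case (1)]
Here $v_i=v_i(k)$ is a sum of $k$ geometric variables. Its mean is $m_i=k/(p^i-1)$, its variance is at most $2m_i$, and $m_i\ge2m_{i+1}$. Set $v_i=0$ for $i>n$, which does not affect \eqref{eq:iso}.

Fix $J\ge1$. Each $v_{r+i}$ converges in law to $\Pi_i$, and
\begin{equation}\label{eq:zero}
\Pr(v_i\ne0\text{ for some }i>j)\le k\sum_{i>j}p^{-i}\le kp^{-j}.
\end{equation}
By independence, $(v_{r+i})_{i>-J}$ converges to $(\Pi_i)_{i>-J}$ in total variation.

Let $s=r-J$ and $y=m_{s+1}$, so that $y\to\tau p^{J-1}$. Chebyshev's inequality gives
\[
\sum_{i\le s}\Pr(v_i\le 3y/2)\le\sum_{i\le s}\frac{32}{m_i}\le\frac{32}{y},\qquad
\sum_{i>s}\Pr(v_i\ge 3y/2)\le\sum_{i>s}\frac{8m_i}{y^2}\le\frac{16}{y}.
\]
So with probability at least $1-48/y$, each of $v_1,\dots,v_s$ exceeds every later entry. On this event, for $i>s$, the minimum in \eqref{eq:iso} may be restricted to $a>s$, since including earlier terms only raises an average. The same estimate applies to the sequence $\Pi$ and \eqref{eq:limit}.

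Thus, outside events of probability $O(p^{-J})$, the vectors $(\iso(v)_{r+i})_{i>-J}$ and $(\nu_i^\tau)_{i>-J}$ are the same function of $(v_{r+i})_{i>-J}$ and $(\Pi_i)_{i>-J}$ respectively. Let $n\to\infty$ and then $J\to\infty$, and apply Corollary \ref{cor:prod}.
\end{proof}

\section{Universality}\label{sec:univ}

In this section $A$ has independent $\eps$-balanced entries and $G$ is a Haar matrix. The constants $C,c>0$ depend only on $p$ and $\eps$, and may change from line to line. By increasing $C$ we may assume that $n$ is large.

We will use the following criterion. If two laws satisfy $P(x)\ge(1-\alpha)Q(x)$ for all $x$ in a countable set of $Q$-measure at least $1-\beta$, then $d_{TV}(P,Q)\le\alpha+\beta$.

\subsection{A local estimate.}

Matrices over $\Z_p$ act on $\T=(\Q_p/\Z_p)^n$. Write $\T[p^s]$ for the $p^s$-torsion, and let $e:\Q_p/\Z_p\to\mathbb C^\times$ be the standard injective character. Let $\xi_i$ be the $i^{th}$ row of $A$. For $x\in\T$ put
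\[
\phi_i(x)=\E\,e(\xi_i\cdot x),\qquad D_i(x)=\sum_{j=1}^n\big(1-|\E\,e(A_{ij}x_j)|^2\big).
\]
If $A'$ is an independent copy of $A$, the $j^{th}$ summand equals $\E[1-\operatorname{Re}e((A_{ij}-A'_{ij})x_j)]$, and $\Pr(A_{ij}\not\equiv A'_{ij}\bmod p)\ge\eps$. Put $\kappa=8\eps/p^2\le1$. Using $1-\cos p\theta\le p^2(1-\cos\theta)$ and $1-\cos(2\pi/p)\ge8/p^2$, we obtain
\begin{equation}\label{eq:D}
|\phi_i(x)|\le e^{-D_i(x)/2},\qquad D_i(px)\le p^2D_i(x).
\end{equation}
We also see that for $x\in\T[p]$, each nonzero coordinate contributes between $\kappa$ and $1$ to $D_i(x)$.

Call $x\in\T[p]$ \emph{sparse} if it has at most $\eta n$ nonzero coordinates. Here $\eta\in(0,\eps/4)$ is fixed so small that there are at most $e^{\kappa n/64}$ sparse vectors. Put
\[
c_0=\min\big(\eps/(4p^2),\ \kappa\eta/2\big),\qquad\delta=\min\big(c_0/2,\ \eps^2/4\big).
\]

\begin{defi}
A finite subgroup $H\subset\T$ is \emph{admissible} if $|H|\le e^{\delta n}$ and $D_i(x)\ge\eps n/2$ for all $i$ and all nonzero $x\in H$.
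\end{defi}

\begin{lemma}\label{lem:adm}
Let $H\subset\T$ be a fixed subgroup with $|H|\le e^{\delta n}$, and let $U$ be Haar distributed in $K$. Then $UH$ is admissible with probability at least $1-Ce^{-cn}$.
\end{lemma}
\begin{proof}
Let $x$ be uniform in $\T[p^s]$, with $s\ge1$. The summands of $D_i(x)$ are independent, lie in $[0,1]$, and have means $\Pr(A_{ij}\not\equiv A'_{ij}\bmod p^s)\ge\eps$. By Hoeffding's inequality, $\Pr(D_i(x)<\eps n/2)\le e^{-\eps^2n/2}$. The elements of order exactly $p^s$ form one $K$-orbit, which fills at least half of $\T[p^s]$. A union bound over $i$ and $H$ therefore bounds the failure probability by $2ne^{\delta n-\eps^2n/2}$.
\end{proof}

\begin{prop}\label{prop:local}
Let $H\subset H^+\subset\T$ be finite subgroups, with $H$ admissible and $pH^+\subset H$. Suppose that the $\F_p$-space $X=H^+/H$ has dimension $N\ge n/2$. Fix a subspace $Y\subset\T[p]$ of codimension $N$, a linear map $S:X\to\T[p]/Y$, and a matrix $A^0\in M_n(\Z_p)$. Let $\mathcal E$ be the set of $M\in M_n(\Z_p)$ such that
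\[
M|_H=A^0|_H\qquad\text{and}\qquad (M-A^0)+S:X\to\T[p]/Y\ \text{ is bijective.}
\]
Then $\Pr(A\in\mathcal E)\ge(1-Ce^{-cn})\Pr(G\in\mathcal E)$.
\end{prop}
\begin{proof}
The restriction $G|_{H^+}$ is a uniform homomorphism $H^+\to\T$. Hence
\begin{equation}\label{eq:haarE}
\Pr(G\in\mathcal E)=|H|^{-n}\prod_{j=1}^N(1-p^{-j}).
\end{equation}

\emph{Step 1: conditioning on $H$.} Let $\xi_i^0$ be the $i^{th}$ row of $A^0$, and let $\Omega_i$ be the event that $(\xi_i-\xi_i^0)\cdot h=0$ for all $h\in H$. Its indicator is $|H|^{-1}\sum_{h\in H}e((\xi_i-\xi_i^0)\cdot h)$. By admissibility and \eqref{eq:D},
\[
\Pr(\Omega_i)=|H|^{-1}\big(1+O(e^{\delta n-\eps n/4})\big).
\]
So $\Pr(A|_H=A^0|_H)=|H|^{-n}(1+O(e^{-cn}))$. We condition on this event from now on. The rows remain independent, and $\xi_i-\xi_i^0$ defines a random linear functional $\zeta_i:X\to p^{-1}\Z_p/\Z_p\cong\F_p$. The same expansion of the indicator gives
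\begin{equation}\label{eq:coset}
|\E\,e(\zeta_i(x+H))|\le(1+Ce^{-cn})\sum_{y\in x+H}|\phi_i(y)|.
\end{equation}

\emph{Step 2: Fourier coefficients.} Let $y\in H^+\setminus H$. If $py\ne0$, then $py\in H\setminus\{0\}$, so $D_i(y)\ge\eps n/(2p^2)$ by \eqref{eq:D}. If $py=0$ and $y$ is not sparse, then $D_i(y)\ge\kappa\eta n$. In both cases $|\phi_i(y)|\le e^{-c_0n}$. If $y$ is sparse, then $|\phi_i(y)|\le\sqrt{1-\kappa}\le1-\kappa/2$.

A coset of $H$ contains at most one sparse vector. Indeed, the difference of two would be a nonzero element of $H$ with $D_i\le2\eta n<\eps n/2$. Let $\mathcal S\subset X$ be the set of nonzero cosets which contain a sparse vector, so that $|\mathcal S|\le e^{\kappa n/64}$. With $\theta=2e^{-c_0n/2}$, we deduce from \eqref{eq:coset} that
\begin{equation}\label{eq:four}
|\E\,e(\zeta_i(x))|\le\theta\quad(x\in X\setminus(\mathcal S\cup\{0\})),\qquad |\E\,e(\zeta_i(x))|\le1-\kappa/4\quad(x\in\mathcal S).
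\end{equation}

\emph{Step 3: exposing the rows.} Choose $N$ coordinates spanning a complement to $Y$, and condition on the rows with the other indices. The map $(A-A^0)+S$ is then given by $N$ independent functionals $\zeta'_1,\dots,\zeta'_N$ on $X$. Each is some $\zeta_i$ plus a fixed functional, so it still satisfies \eqref{eq:four}. For a subspace $L\subset X$,
\begin{equation}\label{eq:vanish}
\Pr(\zeta'_i|_L=0)=\frac1{|L|}\sum_{x\in L}\E\,e(\zeta_i'(x))\le\frac{1+|L\cap\mathcal S|}{|L|}+\theta.
\end{equation}
By \eqref{eq:four}, we also have $\Pr(\zeta_i'(x)=0)\le1-\kappa/8$ for every $x\ne0$.

Let $L_j$ be the common kernel of $\zeta'_1,\dots,\zeta'_j$, and let $j_0=\lfloor N/2\rfloor$. For $j<j_0$ we have $|L_j|\ge2^{n/4}$, so \eqref{eq:vanish} shows that $\dim L_{j_0}=N-j_0$ with probability at least $1-Ce^{-cn}$. Moreover
\[
\Pr(L_{j_0}\cap\mathcal S\neq\emptyset)\le e^{\kappa n/64}(1-\kappa/8)^{j_0}\le Ce^{-cn}.
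\]
Suppose that $L_{j_0}$ has dimension $N-j_0$ and avoids $\mathcal S$. By \eqref{eq:vanish}, the remaining functionals reduce the kernel to $0$ with probability at least $\prod_{j=1}^{N-j_0}(1-p^{-j}-\theta)$.

So the conditional probability of bijectivity is at least $\prod_{j\le N}(1-p^{-j})-Ce^{-cn}$. This product is at least $1/4$, and comparison with \eqref{eq:haarE} finishes the proof.
\end{proof}

\subsection{The first $k-1$ factors.}

We need only the singular numbers of these factors. The next statement is a tool, and is in the spirit of the universality results of \cite{NVP2,Lvov}. We allow singular numbers equal to $\infty$.

\begin{prop}\label{prop:SN}
In the setting of Theorem \ref{thm:univ}, for every $j\le k$,
\[
d_{TV}\big(\SN(A_j\cdots A_1),\SN(G_j\cdots G_1)\big)\le Cje^{-cn}.
\]
\end{prop}
\begin{proof}
All kernels in this proof are taken in $\T$. For a finite subgroup $H$, we have $\ker M=H$ exactly when $M|_H=0$ and $M$ is injective on $H^+/H$, where $H^+=\{x:px\in H\}$. This is an event of the form in Proposition \ref{prop:local}, with $N=n$, $Y=0$, $S=0$ and $A^0=0$.

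The group $\ker G$ has $K$-invariant law and order $|\det G|^{-1}$. By Lemmas \ref{lem:tail} and \ref{lem:adm}, it is admissible with probability at least $1-Ce^{-cn}$. Hence $d_{TV}(\ker A,\ker G)\le Ce^{-cn}$.

For any fixed $B\in M_n(\Z_p)$, the isomorphism type of $\ker(AB)=B^{-1}(\ker A)$ determines $\SN(AB)$. So $d_{TV}(\SN(AB),\SN(GB))\le Ce^{-cn}$. The law of $\SN(GB)$ depends only on $\SN(B)$, and the claim follows by induction on $j$.
\end{proof}

\subsection{The last factor.}

Fix $d$ and a nonsingular $B\in M_n(\Z_p)$. For $M\in M_n(\Z_p)$, the matrices $MB$ and $BM$ have the same eigenvalues, and we work with $BM$. Let $m(M)$ be the number of its non-unit eigenvalues. By Hensel's lemma there is a $BM$-invariant decomposition
\begin{equation}\label{eq:fitting}
\Z_p^n=W\oplus W^*,
\end{equation}
where $W$ has rank $m(M)$, and $BM$ is nilpotent on $W/pW$ and invertible on $W^*$. Let $H(M)\subset\T$ be the image of $p^{-d}W$. It is a direct summand of $\T[p^d]$, and consists of the elements of $\T[p^d]$ killed by a power of $BM$.

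\begin{defi}
The \emph{germ} of $M$ is the pair $(H(M),M|_{H(M)})$.
\end{defi}

Put $m_0=\lfloor\delta n/(d\log p)\rfloor$, so that $m_0\le n/2$ and $p^{dm_0}\le e^{\delta n}$.

\begin{lemma}\label{lem:germ}
The germs of $A$ and $G$ are within total variation distance $Ce^{-cn}+\Pr(m(G)>m_0)$.
\end{lemma}
\begin{proof}
Fix $A^0$, and write $H=H(A^0)$ and $m=m(A^0)$. A matrix $M$ has the same germ as $A^0$ exactly when $M|_H=A^0|_H$ and $BM$ is bijective on $\T[p]/H[p]$, which is the $p$-torsion of $\T[p^d]/H$.

Let $Y=\{y\in\T[p]:By\in H\}$. The map $\T[p]/Y\to\T[p]/H[p]$ induced by $B$ is injective by definition, and is surjective because $BA^0$ is. So the second condition says that $M$ induces a bijection $\T[p]/H[p]\to\T[p]/Y$. This is an event of the form in Proposition \ref{prop:local}, with $H^+=H+\T[p]$, $N=n-m$, and $S$ induced by $A^0$. It remains to show that
\begin{equation}\label{eq:inadm}
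\Pr\big(m(G)\le m_0\text{ and }H(G)\text{ is not admissible}\big)\le Ce^{-cn}.
\end{equation}

Let $H$ be a direct summand of $\T[p^d]$ of rank $m$. If $H(G)=H$, then $B:\T[p^d]\to\T[p^d]/H$ is surjective, so its kernel $Z$ has $p^{dm}$ elements. Moreover $G$ maps a basis of $H$ into $Z$. Hence $\Pr(H(G)=H)\le p^{-dm(n-m)}$.

The direct summands of rank $m$ form one $K$-orbit, of size at most $p^{dm(n-m)}/\prod_{i\ge1}(1-t^i)\le4p^{dm(n-m)}$. So on this orbit the law of $H(G)$ is at most $4$ times the uniform law. Lemma \ref{lem:adm}, summed over $m\le m_0$, gives \eqref{eq:inadm}.
\end{proof}

Next we show that the germ determines the non-unit eigenvalues up to small relative error, however large the singular numbers of $B$ may be. For $y\ge0$, let $J(y)$ be the number of singular numbers of $B$ which are at most $y$. Call a nonsingular $M$ \emph{stable} if
\[
\cN_{BM}(J(y))\le h_B(J(y))+d/2\qquad\text{for all finite }y\in[0,R].
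\]

\begin{lemma}\label{lem:stable}
$G$ is stable with probability at least $1-C\min(n,R)\,p^{-d/4}$.
\end{lemma}
\begin{proof}
Let $U,V$ be independent and Haar distributed in $K$. The eigenvalues of $BG$ have the law of those of the bi-invariant matrix $G\cdot UBV$. By Theorem \ref{thm:exact} and Lemma \ref{lem:add}, $\cN_{BG}(j)$ is stochastically dominated by $I_G(j)+I_{UBV}(j)$, with independent summands. Since $I_G(j)\le\val\det G$, Lemma \ref{lem:tail} and Markov's inequality give
\[
\Pr\big(\cN_{BG}(j)>h_B(j)+d/2\big)\le4C_0^2\,p^{-d/4}.
\]
The function $J$ takes at most $\min(n,R)+1$ values on $[0,R]$, and a union bound finishes the proof.
\end{proof}

\begin{lemma}\label{lem:close}
If $M$ is stable and $M'$ has the same germ as $M$, then $BM$ and $BM'$ are $(d,R)$-close.
\end{lemma}
\begin{proof}
Let $m=m(M)=m(M')$, and take the decomposition \eqref{eq:fitting} for $M$. Put $W_1=\{y\in\Z_p^n:By\in W\}$ and $W_1^*=MW^*$. Then $\Z_p^n=W_1\oplus W_1^*$, and $B$ maps $W_1^*$ isomorphically onto $W^*$. In suitable bases adapted to the two decompositions,
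\[
B=\begin{pmatrix}b&0\\0&1\end{pmatrix},\qquad
M=\begin{pmatrix}a&0\\0&u\end{pmatrix},\qquad
M'=\begin{pmatrix}a'&w\\p^dw'&u'\end{pmatrix}.
\]
Here $b=\diag(p^{\beta_1},\dots,p^{\beta_m})$ with $\beta_1\le\dots\le\beta_m$, all blocks are integral, $a'\equiv a\bmod p^d$, and $u,u'$ are invertible over $\Z_p$. In particular $h_B(n-m+j)=\beta_1+\dots+\beta_j$.

The non-unit eigenvalues of $BM$ are the zeros of $f(x)=\det(x-ba)$. Taking a Schur complement shows that those of $BM'$ are the zeros in $|x|<1$ of
\[
g(x)=\det\big(x-b\,\tilde a(x)\big),\qquad\tilde a(x)=a'+p^dw(x-u')^{-1}w'.
\]
The entries of $\tilde a(x)$ lie in $\Z_p[[x]]$, and $\tilde a(x)\equiv a\bmod p^d$. Expanding both determinants in principal minors gives
\begin{equation}\label{eq:diff}
g(x)-f(x)\in\sum_{j=n-m}^{n}p^{\,d+h_B(j)}\,x^{n-j}\,\Z_p[[x]].
\end{equation}

For $0<\rho<1$, let $\|\sum c_ix^i\|_\rho=\max_i|c_i|\rho^i$. Take $\rho=p^{-y}$ with $y\in(0,R]$ finite. The quantity $p^{-h_B(j)}\rho^{n-j}$ is largest at $j=J(y)$, and $J(y)\ge n-m$. On the other hand,
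\[
\|f\|_\rho=\prod_{f(z)=0}\max(|z|,\rho)=\max_{n-m\le j\le n}p^{-\cN_{BM}(j)}\rho^{n-j}.
\]
So \eqref{eq:diff} and stability imply
\begin{equation}\label{eq:rouche}
\|g-f\|_\rho\le p^{-d/2}\|f\|_\rho.
\end{equation}

We apply the non-archimedean Rouch\'e theorem \cite[Ch.~6]{Rob}: if $g-f$ has smaller norm than $f$ on a closed disc, then $f$ and $g$ have equally many zeros in that disc, and in the open disc with the same center and radius. By \eqref{eq:rouche}, $f$ and $g$ have the same number $\ell$ of zeros on the circle $|x|=\rho$. If $R=\infty$, letting $\rho\to0$ also shows that $g(0)\ne0$.

Suppose $\ell\ge1$. Let $\Delta$ be a closed disc of radius $\omega\rho$ centered on the circle, where $p^{-d/(2\ell)}<\omega<1$. The norm of $f$ on $\Delta$ is at least $\omega^\ell\|f\|_\rho$, which exceeds $\|g-f\|_\rho$. So $f$ and $g$ have equally many zeros in $\Delta$. Letting $\omega$ decrease, the same holds for closed discs of radius $p^{-d/(2\ell)}\rho$. These discs partition the circle, and matching zeros within each gives the required bijection.
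\end{proof}

\subsection{Proofs of the asymptotic results.}

\begin{proof}[Proof of Theorem \ref{thm:univ}]
Let $B=A_{k-1}\cdots A_1$, and let $G$ be a Haar matrix independent of $B$. Given $B$, the law of the spectrum of $GB$ depends only on $\SN(B)$. By Proposition \ref{prop:SN}, the spectra of $GB$ and $G_k\cdots G_1$ can therefore be coupled to be equal outside an event of probability $Cke^{-cn}$. The same bound holds for the probability that $B$ is singular.

If $v_i(k)=0$ for all $i>m_0$, then $\iso(v(k))_i=0$ for all $i>m_0$. So by Corollary \ref{cor:prod} and \eqref{eq:zero}, $GB$ has more than $m_0$ non-unit eigenvalues with probability at most
\[
Cke^{-cn}+kp^{-m_0}\le Cke^{-cn/d}.
\]

Now condition on a nonsingular $B$, and couple $A_k$ with $G$ by Lemma \ref{lem:germ}. If their germs agree and $G$ is stable, then $GB$ and $A_kB$ are $(d,R)$-close by Lemma \ref{lem:close}. Average over $B$, apply Lemma \ref{lem:stable}, and compose the two couplings.
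\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local} in case (2)]
Fix $R<\infty$, and let $d\to\infty$ slowly enough that $ke^{-cn/d}\to0$. This is possible because $\log k=o(n)$. Matrices which are $(d,R)$-close have the same vector $(\min(\nu_i,R))_{1\le i\le n}$. By Theorem \ref{thm:univ} and case (1), $(\min(\nu_{r+i},R))_{i\in\Z}$ converges to $(\min(\nu_i^\tau,R))_{i\in\Z}$ in finite-dimensional distribution. Each $\nu_i^\tau$ is almost surely finite, so we may let $R\to\infty$.
\end{proof}

\appendix

\section{Frobenius twists and reductive groups}\label{app}

Newton polygons in arithmetic geometry are attached to Frobenius-semilinear maps, often with extra structure. The argument of Section \ref{sec:exact} applies in that setting and gives the exact volume of every Newton stratum in a double coset.

Let $\mathbf G$ be a split connected reductive group over $\Z_p$, with split maximal torus $\mathbf T$ and Borel subgroup $\mathbf{TN}$. Let $E/\Q_p$ be a finite unramified extension, with ring of integers $\mathcal O$ and Frobenius $\sigma$, and put $K=\mathbf G(\mathcal O)$. For $g\in\mathbf G(E)$, define the cocharacter $x(g)\in X_*(\mathbf T)$ by $g\in K\,p^{x(g)}\,\mathbf N(E)$.

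Kottwitz \cite[\S4]{Kot} attaches to $g$ a rational cocharacter $\nu_g$ of $\mathbf G$, which gives the slope decomposition of $g\sigma$ in every representation. It is functorial in $\mathbf G$ and satisfies
\[
\nu_{\sigma(g)}=\sigma(\nu_g),\qquad \nu_{hg\sigma(h)^{-1}}=h\nu_gh^{-1},\qquad g\sigma(\nu_g)g^{-1}=\nu_g.
\]
Let $\bar\nu(g)\in X_*(\mathbf T)_\Q$ be its antidominant conjugate. Let $\pi$ be the nearest-point projection onto the antidominant chamber, for a Weyl-invariant inner product.

\begin{thm}
If $g\in\mathbf G(E)$ is random and bi-invariant under $K$, then $\bar\nu(g)$ has the same law as $\pi(x(g))$.
\end{thm}
\begin{proof}
We induct on the semisimple rank, and assume that $g$ is uniform on a double coset. Let $\nu$ be antidominant and not central. Let $\sP$ be the standard parabolic whose Levi factor $\mathbf M$ is the centralizer of $\nu$. Let $\sP_\nu$ be the open set of $b\in\sP(E)$ whose image in $\mathbf M(E)$ has Newton cocharacter $\nu$. Define $\Sigma\subset K$ as in Section \ref{sec:exact}, using the unipotent radical opposite to $\sP$.

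The parabolic on whose Lie algebra $\Ad(g)\sigma$ has its slopes $\le0$ is determined by $\nu_g$. By the properties above, it is defined over $E$ and is fixed by $g\sigma$. It equals $\sP$ when $g\in\sP_\nu$. Hence $ub\mapsto ub\sigma(u)^{-1}$ is a bijection from $\Sigma\sP_\nu$ onto $\{g:\bar\nu(g)=\nu\}$.

Regard the maps $(u,b)\mapsto ub$ and $(u,b)\mapsto ub\sigma(u)^{-1}$ as $\Q_p$-analytic. The computation in Proposition \ref{prop:descent} shows that the ratio of their absolute Jacobians is $|\det_{\Q_p}(1-\Ad(b)\sigma)|$ on $\mathfrak g/\mathfrak p$. This equals $1$, since all slopes on $\mathfrak g/\mathfrak p$ are positive. Thus $\Pr(\bar\nu(g)=\nu)=\Pr(b\in\sP_\nu)$, where $g=ub$.

As before, the image $m$ of $b$ in $\mathbf M(E)$ is bi-invariant under $\mathbf M(\mathcal O)$, and $x(m)=x(g)$. By induction, $\Pr(b\in\sP_\nu)=\Pr(\pi_{\mathbf M}(x(g))=\nu)$, where $\pi_{\mathbf M}$ is the projection for $\mathbf M$. The conditions $\pi_{\mathbf M}(x)=\nu$ and $\pi(x)=\nu$ are equivalent. Each says that $x-\nu$ is a nonnegative combination of the simple coroots of $\mathbf M$.

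So the two laws agree at every non-central $\nu$. Finally, $\bar\nu(g)$ and $\pi(x(g))$ both pair with each character $\chi$ of $\mathbf G$ to give the constant $\val\chi(g)$. Only one central point has these pairings, so the laws agree there too.
\end{proof}

For example, let $\mathbf G=\GL_n$, let $E$ have residue field $\F_q$, and let $g$ be uniform with singular numbers $(1^c,0^{n-c})$. Then $g\sigma$ is the Frobenius of a random Dieudonn\'e module of height $n$. A polarized version of this model is studied in \cite{CEZ}.

In \eqref{eq:HL} we now have $t=1/q$, and $P_\lambda$ is an elementary symmetric polynomial. So the Iwasawa path has $c$ steps of slope $1$ and $n-c$ steps of slope $0$. Its probability is proportional to $q^{-a}$, where $a$ is the area between it and the lowest such path. The Newton polygon of the random Dieudonn\'e module has the law of the greatest convex minorant of this path.

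\end{document}
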